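\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usetikzlibrary{decorations.markings}
\tikzset{dir/.style={thick,postaction={decorate,decoration={markings,mark=at position .55 with {\arrow{>}}}}}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\HH}{\mathrm{HH}}
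\newcommand{\Hr}{\overline{\mathrm{KhR}}{}^{\infty}}
\newcommand{\Hu}{\mathrm{KhR}^{\infty}}
\newcommand{\HN}[1]{\overline{\mathrm{KhR}}{}^{\gl_{#1}}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\sq}{\draw[dir](0,0)--node[left]{\tiny$\A$}(0,1.4);
\draw[dir](0,0)--node[below]{\tiny$\B$}(1.4,0);
\draw[dir](1.4,0)--node[right]{\tiny$\M$}(1.4,1.4);
\draw[dir](1.4,1.4)--node[above]{\tiny$\B'$}(0,1.4);}

\begin{document}
\title{Sharp exponential growth of colored HOMFLY-PT homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the reduced $\bigwedge^k$-colored HOMFLY-PT homology of a two-bridge knot has dimension $\det^k$, and we compute it with all three gradings. This confirms the refined exponential growth conjecture of Gorsky, Gukov and Sto\v{s}i\'c for two-bridge knots and exterior powers. For arbitrary knots, we construct differentials that preserve the $a$-grading and whose homology is a tensor power of the uncolored homology, and we prove an exponential upper bound. We also show that the version of the conjecture for thin knots is false.

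\smallskip
\noindent Keywords: \textbf{Knot homology, HOMFLY-PT, two-bridge knot, exponential growth, Koszul complex.}
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The \emph{colored HOMFLY-PT polynomials} of a knot $K$ collect its quantum $\gl_N$ invariants for all ranks $N$. At $q=1$ they depend on the color in the simplest possible way: the reduced polynomial for the $k$-th exterior power becomes the $k$-th power of the uncolored one. These polynomials were categorified by Khovanov--Rozansky \cite{KR} for $k=1$, and by Mackaay--Sto\v{s}i\'c--Vaz \cite{MSV} and Webster--Williamson \cite{WW} in general. Wedrich \cite{Wed19} constructed the finite-dimensional \emph{reduced} homology $\Hr(K^k)$. We write $\cP_k(K;a,q,t)$ for its Poincar\'e polynomial and $D_k(K)$ for its dimension.

It is natural to ask whether the behaviour at $q=1$ survives categorification, that is, whether
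\begin{equation}\label{eq-growth}
\cP_k(K;a,1,t)=\cP_1(K;a,1,t)^k .
\end{equation}
This does not hold for all knots, but Gukov--Sto\v{s}i\'c \cite{GS} and Gorsky--Gukov--Sto\v{s}i\'c \cite{GGS} conjectured it for two-bridge knots and torus knots, as part of their \emph{refined exponential growth} property. The two-bridge case is also \cite[Conjecture 2]{Wed16}. In a stronger form, the conjecture has been stated for all thin knots \cite[Section 4]{NRZ}.

The main theorem of \cite{Wed19} gives the ungraded inequality $D_k(K)\geq D_1(K)^k$ for every knot. Positive torus knots were treated by Conners \cite{Con} (see also Remark~\ref{rem-conners}). For two-strand torus knots, Xu \cite{Xu} has found a closed formula for the bottom row and Wang \cite{Wan26} has computed the colored $\mathfrak{sl}_N$ homology. For general two-bridge knots, the known results concern the case $k=1$ \cite{Ras}, Euler characteristics \cite{SW}, or the complexes of rational tangles before they are closed up \cite{Wed16}.

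The purpose of this paper is to strengthen Wedrich's inequality for all knots, and to decide \eqref{eq-growth} for the classes of two-bridge knots and thin knots.

\subsection{Growth in color}
The spectral sequences of \cite{Wed19} are obtained from $\gl_N$ homology, which does not see the $a$-grading. Whether they can be made to preserve it is listed there as an open problem. Our first result provides graded versions, each induced by a single differential.

\begin{mainthm}\label{thm-1}
Let $K$ be a knot and $k=k_1+\dots+k_m$. There is a differential on $\Hr(K^k)$ that preserves the $a$-degree and raises the $t$-degree by one, and whose homology is isomorphic to
\[\Hr(K^{k_1})\otimes\dots\otimes\Hr(K^{k_m})\]
as an $(a,t)$-graded vector space. In particular, $\cP_k(K;a,1,t)\geq\cP_1(K;a,1,t)^k$ coefficientwise. See Theorem~\ref{thm-diff}.
\end{mainthm}

We complement this with an upper bound, so that the growth is exactly of exponential order.

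\begin{mainthm}\label{thm-2}
If $K$ is the closure of a braid with $c$ crossings, then $D_k(K)\leq 6^{ck}$. The growth rate $\gamma(K):=\lim_{k\to\infty}D_k(K)^{1/k}$ exists and equals $\sup_k D_k(K)^{1/k}$. See Theorem~\ref{thm-upper}.
\end{mainthm}

\subsection{The growth conjecture}
Our main result says that the lower bound is attained by all two-bridge knots.

\begin{mainthm}\label{thm-3}
Let $K$ be a two-bridge knot and $k\geq1$. Then \eqref{eq-growth} holds, and
\[\dim\Hr(K^k)=\dim\HN{N}(K^k)=\det(K)^k\qquad\text{for all }N\geq 2k.\]
The Poincar\'e polynomials of these homologies, in all their gradings, are given by the explicit formula \eqref{eq-formula}. See Theorem~\ref{thm-twobridge}.
\end{mainthm}

The obstacle to passing from a rational tangle to its closure is that the closed webs have large homology, most of which must cancel. We avoid computing these cancellations by reducing at a \emph{second} base point. For a knot this multiplies the dimension by exactly $2^k$. For the closed webs it leaves so little that the count of generators already matches the lower bound. The construction is a colored version of Rasmussen's totally reduced homology \cite{Ras}, and the count relies on the twist rules of \cite{Wed16}.

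Two-bridge knots are thin, but thinness is not the reason for Theorem~\ref{thm-3}.

\begin{mainthm}\label{thm-4}
There are infinitely many thin knots $K$ with $D_1(K)=25$, but $D_k(K)>25^k$ for every $k\geq2$ and $\gamma(K)>25$. See Theorem~\ref{thm-thin}.
\end{mainthm}

The examples are Kanenobu knots, and the proof combines Theorem~\ref{thm-1} with results of Lobb \cite{Lob} and Takioka \cite{Tak}. As a by-product, unreduced colored homology is in general not the tensor product of reduced homology with the homology of the unknot.

\subsection{Open problems} Some parts of the picture in \cite{GGS} are not addressed here.

\smallskip\noindent\textit{Other colors.} The conjecture extends to rectangular Young diagrams. We only treat exterior powers, the colors for which reduced homology is defined in \cite{Wed19}.

\smallskip\noindent\textit{The fourth grading.} For two-bridge knots, Corollary~\ref{cor-Q} supplies the corrected $Q$-grading predicted in \cite{Wed16}. It is defined by a formula that relies on thinness, and we have no construction of a fourth grading for general knots.

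\smallskip\noindent\textit{The growth rate.} By Theorems~\ref{thm-1} and~\ref{thm-2}, a knot satisfies \eqref{eq-growth} for all $k$ if and only if $\gamma(K)=D_1(K)$. We do not know whether this holds for all alternating knots, nor the value of $\gamma(K)$ in any case where it fails.

\medskip\noindent\textbf{Outline of the paper:} Theorems~\ref{thm-1} and~\ref{thm-2} are proved in Section~\ref{sec-homfly} using singular Soergel bimodules. Section~\ref{sec-twobridge} works with $\gl_N$ foams and proves Theorem~\ref{thm-3}. Theorem~\ref{thm-4} is proved in Section~\ref{sec-thin}.

\medskip\noindent\textbf{Conventions:} We work over $\C$. Variables have $q$-degree $2$, differentials raise the $t$-degree by one, and monomials denote grading shifts. We write $\Sym(\X|\Y)$ for the ring of polynomials symmetric in each of the alphabets $\X$ and $\Y$, and $e_r$, $h_r$ for the elementary and complete symmetric polynomials. The $q$-binomial coefficients $\qb{h}{j}$ are symmetric under $q\leftrightarrow q^{-1}$. Webs are drawn upwards. Other conventions in the literature differ from ours by mirroring knots or inverting variables, which does not affect Theorems~\ref{thm-1}--\ref{thm-4} except through the explicit formula.

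\section{Deformed colored HOMFLY-PT homology}\label{sec-homfly}
Section~\ref{sec-constr} presents reduced homology as the fibre at the origin of a complex of free modules over a polynomial ring. In Section~\ref{sec-decomp} we compute the other fibres, and in Section~\ref{sec-growth} we deduce Theorems~\ref{thm-1} and~\ref{thm-2}.

\subsection{Construction}\label{sec-constr}
For homogeneous elements $f=(f_1,\dots,f_m)$ of a commutative graded algebra $A$, let
\[Z(f):=\bigotimes_{i=1}^m\big(q^{\deg f_i}t^{-1}A\xrightarrow{f_i}A\big)\]
be the Koszul complex. Up to isomorphism it is unchanged when an invertible matrix is applied to $f$. We will use the following standard fact several times.

\begin{lem}\label{lem-koszul}
Let $C$ be a complex of graded $A$-modules on which $f_i$ and $g_i$ act by $A$-linearly homotopic maps, for each $i$. Then $C\otimes_AZ(f)\cong C\otimes_AZ(g)$. If all $g_i$ are zero, this is a direct sum of $2^m$ shifted copies of $C$.
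\end{lem}
\begin{proof}
Cones of homotopic maps are isomorphic, so $C\otimes Z(f_i)\cong C\otimes Z(g_i)$ as complexes of $A$-modules. Tensoring with the remaining factors lets us replace one entry at a time.
\end{proof}

Let $\beta$ be a braid diagram on $n$ strands, all labelled $k$. With alphabets $\X_1,\dots,\X_n$ of size $k$ we set
\[R=R_k:=\Sym(\X_1|\cdots|\X_n),\qquad S:=\Sym(\X_1),\qquad \Lambda:=\Sym(\X_1\sqcup\dots\sqcup\X_n).\]
We use primed alphabets for right actions on $R$-bimodules. All our bimodules are finitely generated over $\Lambda$, which acts centrally. For $0\leq j\leq k$ consider the web
\begin{equation}\label{eq-web}
W_j=\;\begin{tikzpicture}[scale=.8,baseline=.5cm]\sq
\draw[dir](-.5,-.6)node[left]{\tiny$\X_1$}--(0,0);
\draw[dir](1.9,-.6)node[right]{\tiny$\X_2$}--(1.4,0);
\draw[dir](0,1.4)--(-.5,2)node[left]{\tiny$\X_1'$};
\draw[dir](1.4,1.4)--(1.9,2)node[right]{\tiny$\X_2'$};
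\end{tikzpicture}\qquad |\A|=k-j,\quad |\B|=|\B'|=j,\quad |\M|=k+j.
\end{equation}
Its bimodule, also denoted $W_j$, is the ring
\[\Sym(\A|\B|\B'|\X_2|\X_2')/\langle \B\sqcup\X_2=\B'\sqcup\X_2'\rangle,\qquad \X_1=\A\sqcup\B,\quad \X_1'=\A\sqcup\B',\]
with $1$ in degree $-j(2k-j)$. The ideal identifies the symmetric polynomials in the two alphabets. On either side, $W_j$ is free of rank $\binom kj\binom{k+j}j$. A positive crossing $\sigma$ is assigned the \emph{Rickard complex}
\begin{equation}\label{eq-rickard}
W_k\to q^{-1}t\,W_{k-1}\to\dots\to q^{-k}t^k\,W_0 .
\end{equation}
Its differential splits a $1$-labelled edge off both rungs, unzips, and removes the resulting digon by a Demazure operator, see \cite[Section 2]{HRW}. If $\A_+,\B_-,\B_-'$ are the alphabets of $W_{j-1}$, then up to an irrelevant non-zero scalar it is
\begin{equation}\label{eq-diff}
df=\sum_{y\in\A_+}\frac{f(\A_+\setminus y,\ \B_-\sqcup y,\ \B_-'\sqcup y,\ \X_2,\ \X_2')}{\prod_{x\in\A_+\setminus y}(y-x)} .
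\end{equation}
A negative crossing is assigned the dual complex, which is inverse to \eqref{eq-rickard} up to homotopy. The tensor product over the crossings of $\beta$ is denoted $C_k(\beta)$. It satisfies \emph{dot sliding} \cite{RW,HRW}: the actions of a symmetric polynomial at the two ends of a strand are homotopic through bimodule maps.

For a bimodule $W$, let $\Tr(W)$ be its Hochschild cohomology over $\Sym(\X_2|\cdots|\X_n)$. It is the cohomology of the Koszul complex of $W$ for the $(n-1)k$ elements $e_r(\X_l)-e_r(\X_l')$ with $l\geq2$, placed in \emph{horizontal degrees} $0,\dots,(n-1)k$.

\begin{lem}\label{lem-free}
There is a natural isomorphism $\HH(R,W)\cong\Tr(W)\otimes\bigwedge\C^k$. In particular, the left and right actions of $R$ on $\Tr(W)$ agree. If $W$ is a chain bimodule of $C_k(\beta)$, then $\Tr(W)$ is a free $R$-module of rank at most $2^{(n-1)k}\operatorname{rank}_RW$.
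\end{lem}
\begin{proof}
In the Koszul complex that computes $\HH(R,W)$, a unitriangular change of sequence replaces $e_r(\X_1)-e_r(\X_1')$ by $e_r(\bigsqcup\X_l)-e_r(\bigsqcup\X_l')$ for $1\leq r\leq k$. These elements act by zero, which proves the first claim.

The annular evaluation algorithm of Queffelec--Rose \cite{QR2}, used as in the proof of \cite[Lemma 3.24]{Wed19}, exhibits $\HH(R,W)$ as a direct summand of a sum of Hochschild cohomologies of identity webs. It only uses isomorphisms of web bimodules and the trace property, and these are $\Lambda$-linear. For an identity web, Hochschild cohomology is free over $\Lambda$. Hence $\Tr(W)$ is free over $\Lambda$. It is therefore a graded maximal Cohen--Macaulay module over the polynomial ring $R$, and so it is free. The bound holds because it is a subquotient of $W^{\oplus 2^{(n-1)k}}$.
\end{proof}

From now on suppose that $\beta$ closes to a knot $K$. Applying $\Tr$ termwise gives a bounded complex $M_k:=\Tr(C_k(\beta))$ of finitely generated free $R$-modules, and
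\begin{equation}\label{eq-def}
\Hr(K^k)=H(M_k\otimes_S\C),\qquad \Hu(K^k)=H(M_k)\otimes\textstyle\bigwedge\C^k .
\end{equation}
This agrees with \cite[Section 3.3]{Wed19}. Indeed, $M_k$ is the positive homology of the complex of matrix factorizations called $\mathrm{UMF}/\langle\X_j=\X_j'\rangle$ there, and by Lemma~\ref{lem-free} taking positive homology commutes with setting $\X_1=0$. Since $\beta$ permutes its strands cyclically, dot sliding shows:
\begin{equation}\label{eq-slide}
e_r(\X_l)-e_r(\X_1)\text{ acts $R$-linearly null-homotopically on }M_k,\text{ for all $r$ and $l$.}
\end{equation}

If $\beta$ has writhe $w$, we give a class of horizontal degree $i$ and homological degree $h$ the weight
\begin{equation}\label{eq-grading}
a^{2i+k(w-n+1)}\,t^{h-i-kw}.
\end{equation}
Note that the overall shift is linear in $k$. With this normalization and the usual shift in $q$, the stabilization theorem reads as follows.

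\begin{thm}\label{thm-stable}\cite[Theorem 2]{Wed19}
For $N$ sufficiently large, $\cP_k(K;q^N,q,t)$ is the Poincar\'e polynomial of the reduced colored $\gl_N$ homology $\HN{N}(K^k)$.
\end{thm}

\subsection{Decomposing deformations}\label{sec-decomp}
A multiset $z$ of $k$ complex numbers determines a one-dimensional $S$-module $\C_z$. The \emph{deformed homology}
\[H_z:=H(M_k\otimes_S\C_z)\]
has no $q$-grading, but it keeps the $a$- and $t$-gradings. We prove an analogue, for bimodules, of the decomposition theorem of Rose--Wedrich \cite{RW} for $\gl_N$ foams.

Suppose that $z=z^1\sqcup z^2$, where the parts have sizes $k_1,k_2$ and no common element. Let $\widehat R$ be the completion of $R$ at the point $\X_1=\dots=\X_n=z$, and let $\widehat\Lambda$ be the completion of $\Lambda$ at the image of this point. Then $\widehat R$ is a direct factor of $R\otimes_\Lambda\widehat\Lambda$, cut out by an idempotent $1_z$. For a bimodule $W$ we put
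\[W^\wedge:=1_z(W\otimes_\Lambda\widehat\Lambda)1_z .\]
By Hensel's lemma, the polynomial $\prod_{x\in\X_l}(y-x)$ factors uniquely over $\widehat R$ into monic polynomials that lift those with roots $z^1$ and $z^2$. We write $\X_l=\X_l^1\sqcup\X_l^2$ accordingly. This identifies $\widehat R$ with the completion of $R_{k_1}\otimes R_{k_2}$ at the point $\X_l^1=z^1$, $\X_l^2=z^2$. We define $(-)^\wedge$ for bimodules over $R_{k_1}\otimes R_{k_2}$ in the same way, using that point.

\begin{lem}\label{lem-split}
There is a homotopy equivalence $C_k(\beta)^\wedge\simeq(C_{k_1}(\beta)\otimes_\C C_{k_2}(\beta))^\wedge$ of complexes of $\widehat R$-bimodules, preserving the homological degree.
\end{lem}
\begin{proof}
The idempotent $1_z$ is invariant under permutations of the alphabets. By dot sliding, its left and right actions on $C=C_k(\beta)\otimes_\Lambda\widehat\Lambda$ are homotopic. On each of the summands $1_zC(1-1_z)$ and $(1-1_z)C1_z$, one of these actions is the identity and the other is zero. So both summands are contractible, and
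\[C_k(\beta\beta')^\wedge\simeq C_k(\beta)^\wedge\otimes_{\widehat R}C_k(\beta')^\wedge\]
for any braids $\beta,\beta'$. The same argument applies to the right-hand side of the lemma. As inverses are unique up to homotopy, it suffices to treat one positive crossing.

The ring $W_j^\wedge$ is the product of the completed local rings of $W_j$ at the points where $\A\sqcup\B=\A\sqcup\B'=\X_2=\X_2'=z$. We group these points by the numbers $j_1$ and $j_2$ of elements of $\B$ that lie in $z^1$ and $z^2$. On each group, Hensel's lemma splits every alphabet into two parts, and by uniqueness it splits the defining relation into one relation for each part. Thus
\[W_j^\wedge\cong\bigoplus_{j_1+j_2=j}(W_{j_1}\otimes W_{j_2})^\wedge .\]
The homological degrees match, since $k-j=(k_1-j_1)+(k_2-j_2)$.

On each summand, consider the unit $u(\A):=\prod_{x\in\A^1,\,x'\in\A^2}(x-x')$. We split the sum \eqref{eq-diff} according to the part of $\A_+$ that contains $y$, and note that
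\[u(\A_+)=u(\A_+\setminus y)\cdot\begin{cases}\prod_{x\in\A_+^2}(y-x)&\text{if }y\in\A_+^1,\\[2pt] (-1)^{|\A_+^1|}\prod_{x\in\A_+^1}(y-x)&\text{if }y\in\A_+^2.\end{cases}\]
In both cases the product cancels the factors of the denominator in \eqref{eq-diff} that involve the other part. In the second case $|\A_+^1|=k_1-j_1$. Writing $d_1,d_2$ for the differentials in colors $k_1,k_2$, we get
\[u\cdot df=\big(d_1\otimes1+(-1)^{k_1-j_1}\,1\otimes d_2\big)(uf).\]
The operator on the right is the differential of the tensor product complex. Hence multiplication by $u$ is the required isomorphism.
\end{proof}

\begin{prop}\label{prop-fibre}
If the distinct elements of $z$ have multiplicities $k_1,\dots,k_m$, then $H_z\cong\bigotimes_i\Hr(K^{k_i})$ as $(a,t)$-graded vector spaces.
\end{prop}
\begin{proof}
We first show that $H_z\cong H_{z^1}\otimes H_{z^2}$ in the situation above. Completion is exact and the two actions on $\Tr(W)$ agree, so $\Tr(W^\wedge)\cong\Tr(W)\otimes_R\widehat R$. The elements $e_r(\X_l)$ on the one hand, and $e_r(\X_l^1)$, $e_r(\X_l^2)$ on the other, are two systems of local coordinates near $z$. The corresponding sequences of differences of left and right actions are therefore related by an invertible matrix after completion, and they define isomorphic Koszul complexes. Lemma~\ref{lem-split} and the K\"unneth formula now give a homotopy equivalence
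\[M_k\otimes_R\widehat R\;\simeq\;(M_{k_1}\otimes_\C M_{k_2})\otimes_{R_{k_1}\otimes R_{k_2}}\widehat R\]
of complexes of $\widehat R$-modules. It preserves horizontal and homological degrees, and hence the weights \eqref{eq-grading}.

The equations $\X_1=z$ and the equations $\X_1^1=z^1$, $\X_1^2=z^2$ define the same ideal of $\widehat R$. Dividing by it and taking homology gives the completions of $H_z$ and of $H_{z^1}\otimes H_{z^2}$. By \eqref{eq-slide}, these two modules are annihilated by the maximal ideals at which we complete. So completion does not change them, and they are isomorphic.

By induction it remains to treat $z=\{\lambda,\dots,\lambda\}$. Translating all variables by $\lambda$ is an ungraded automorphism of $R$ and of the rings $W_j$, and it commutes with \eqref{eq-diff}. It therefore preserves the Rickard complex and, up to homotopy, its inverse. Thus $H_z\cong H_{\{0,\dots,0\}}=\Hr(K^k)$.
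\end{proof}

\subsection{Exponential bounds}\label{sec-growth}
\begin{thm}\label{thm-diff}
There are differentials $\partial_z$ on $\Hr(K^k)$, depending polynomially on the multiset $z$, which preserve the $a$-degree, raise the $t$-degree by one and strictly lower the $q$-degree. If $z$ has multiplicities $k_1,\dots,k_m$, then
\[H\big(\Hr(K^k),\partial_z\big)\cong\bigotimes_i\Hr(K^{k_i})\]
as $(a,t)$-graded vector spaces. In particular, $D_{k+l}(K)\geq D_k(K)D_l(K)$.
\end{thm}
\begin{proof}
The module $H(M_k)$ is finitely generated over $R$, and hence over $S$ by \eqref{eq-slide}. In each horizontal degree, we replace $M_k$ by its minimal graded free resolution over $S$. This is a homotopy equivalence, as $M_k$ is a bounded complex of free $S$-modules. By \eqref{eq-def}, the minimal complex has the form $(\Hr(K^k)\otimes S,\partial)$, where the entries of $\partial$ are homogeneous polynomials of positive degree. Let $\partial_z$ be the value of $\partial$ at $z$. Its homology is $H_z$, so Proposition~\ref{prop-fibre} applies.
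\end{proof}

Filtering by $q$-degree turns $\partial_z$ into a spectral sequence that starts at $\Hr(K^k)$ and all of whose differentials preserve the $a$-grading.

\begin{cor}\label{cor-crit}
For a knot $K$ and a color $k$, the following are equivalent.
\begin{enumerate}
\item $D_k(K)=D_1(K)^k$.
\item $\cP_k(K;a,1,t)=\cP_1(K;a,1,t)^k$.
\item $\partial_z=0$ for all $z$.
\item $\Hu(K^k)\cong\Hr(K^k)\otimes\Hu(\bigcirc^k)$ as triply-graded vector spaces, up to a shift.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{thm-diff}, each of (1) and (2) says that $\partial_z=0$ whenever the entries of $z$ are distinct. Such $z$ are dense, so this is equivalent to (3). Recall that $\Hu(\bigcirc^k)=S\otimes\bigwedge\C^k$. Then (3) implies (4) by \eqref{eq-def}. Conversely, assume (4). Comparing the poles of the Hilbert series at $q=1$ shows that $H(M_k)$ has rank $D_k(K)$ over $S$. This forces $\partial=0$.
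\end{proof}

\begin{thm}\label{thm-upper}
If $\beta$ has $c$ crossings, then $D_k(K)\leq6^{ck}$. Moreover, $D_k(K)^{1/k}$ converges to $\sup_kD_k(K)^{1/k}$.
\end{thm}
\begin{proof}
Tensor $M_k\otimes_S\C$ with the Koszul complex of the $(n-1)k$ elements $e_r(\X_l)$, $l\geq2$. By \eqref{eq-slide} and Lemma~\ref{lem-koszul}, the homology of the result has dimension $2^{(n-1)k}D_k(K)$. Since $M_k$ is free over $R$, this homology is also $H(M_k\otimes_R\C)$. By Lemma~\ref{lem-free} its dimension is at most $2^{(n-1)k}\operatorname{rank}_RC_k(\beta)$. Hence
\[D_k(K)\leq\Big(\sum_j\binom kj\binom{k+j}j\Big)^c\leq\Big(\sum_j\binom kj2^{k+j}\Big)^c=6^{ck}.\]
The last claim follows from Fekete's lemma, because $D_k(K)$ is supermultiplicative.
\end{proof}

\section{Two-bridge knots}\label{sec-twobridge}
In this section we fix $N\geq2k$ and abbreviate $a=q^N$. Section~\ref{sec-total} introduces totally reduced $\gl_N$ homology, and Section~\ref{sec-twist} recalls the twist rules for rational tangles. In Section~\ref{sec-closure} we compute the totally reduced homology of the closed webs, which leads to the proof of Theorem~\ref{thm-3} in Section~\ref{sec-proof}.

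\subsection{Totally reduced homology}\label{sec-total}
Colored $\gl_N$ homology assigns a complex of webs and foams to each diagram of a knotted web, compatibly with planar gluing \cite{Wu,QR,ETW}. We normalize positive crossings as in \eqref{eq-rickard}: the web with the largest rungs is unshifted, and each further term is shifted by $q^{-1}t$. Negative crossings have the opposite shifts. We need the following standard homotopy equivalences, for which we refer to the same sources and to \cite[Section 2]{HRW}.
\begin{enumerate}
\item[(M1)] Reidemeister moves 2 and 3, and sliding a strand past a vertex, cause no shift.
\item[(M2)] Removing a curl of sign $\pm$ from an $m$-labelled edge produces the shift $\phi_m^{\pm1}$, where $\phi_m:=t^ma^{-m}q^{m(m-1)}$.
\item[(M3)] Removing a crossing of sign $\pm$ between the two thin edges at a vertex, with labels $l$ and $m$, produces the shift $q^{\pm lm}$.
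\end{enumerate}
Suppose instead that the $m$-labelled edge crosses the thick edge, of label $l+m$, next to their common vertex. Sliding it past the vertex leaves a curl and a crossing as in (M3), both of the original sign. Therefore:
\begin{enumerate}
\item[(M4)] Removing such a crossing of sign $\pm$ produces the shift $(q^{lm}\phi_m)^{\pm1}$.
\end{enumerate}
These equivalences are local, and so are the dot sliding homotopies. They commute with decorations placed outside the disc in which they occur.

Let $\Gamma$ be a closed diagram with two base points on $k$-labelled edges, with alphabets $\X$ and $\Y$. Let $C(\Gamma)$ be its complex of state spaces. The reduced complex is $\overline C(\Gamma):=C(\Gamma)\otimes_{\Sym(\X)}\C$, shifted so that a circle gives $\C$ in degree zero. For a knot diagram of writhe $w$, the complex $\phi_k^{-w}\overline C$ computes $\HN{N}(K^k)$. (In \cite{Wed19} a submodule is used instead of this quotient. The two are isomorphic, because the chain groups are free over the homology of the unknot \cite[Corollary 2.11]{Wed19}.)

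\begin{defi}
The \emph{totally reduced complex} of $\Gamma$ is
\[\widetilde C(\Gamma):=\overline C(\Gamma)\otimes_{\Sym(\Y)}Z\big(e_1(\Y),\dots,e_k(\Y)\big).\]
We write $\widetilde\cP(\Gamma)$ for the Poincar\'e polynomial of its homology, and set $\langle j\rangle:=\prod_{i=1}^j(1+q^{2i}t^{-1})$.
\end{defi}

\begin{lem}\label{lem-total}
Up to isomorphism, $\widetilde C(\Gamma)$ does not change when the second base point is moved through a crossing. If $\Gamma$ is a diagram of a knot $K$ of writhe $w$, then $\widetilde\cP(\Gamma)$ is $\phi_k^w\langle k\rangle$ times the Poincar\'e polynomial of $\HN{N}(K^k)$.
\end{lem}
\begin{proof}
Both claims follow from dot sliding and Lemma~\ref{lem-koszul}. For a knot, $e_r(\Y)$ is homotopic to $e_r(\X)$, which acts on $\overline C(\Gamma)$ by zero.
\end{proof}

\subsection{Twist rules}\label{sec-twist}
We consider tangles in a square with four $k$-labelled ends at the corners, the bottom left one being incoming. Following \cite{Wed16}, the tangle has type UP, RI or OP if the other incoming end is at the bottom right, top left or top right, respectively. Each type has \emph{basic webs} $V_0,\dots,V_k$:
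\begin{itemize}
\item In type UP, $V_j=W_j$.
\item In type RI, $V_j$ is $W_{k-j}$ rotated by a quarter turn.
\item In type OP, $V_j$ is the square with vertical sides labelled $k-j$ and horizontal sides labelled $j$, oriented away from the incoming corners.
\end{itemize}

The \emph{top twist} $\mathsf T$ attaches a crossing to the two top ends, and the \emph{right twist} $\mathsf R$ attaches a crossing to the two right ends. Both use the same unoriented crossing, which is positive when its strands point upwards. The twist $\mathsf T$ preserves the type UP and exchanges OP and RI. Reflection in the diagonal through the bottom left corner exchanges $\mathsf T$ with $\mathsf R$, UP with RI, and $V_j$ with $V_{k-j}$, and it reverses the signs of crossings.

We write $C\sim\sum_jm_jV_j$, with $m_j\in\mathbb N[q^{\pm1},t^{\pm1}]$, if $C$ is homotopy equivalent to a complex whose chain objects are copies of the $V_j$ with the shifts recorded by the $m_j$.

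\begin{prop}\label{prop-twist}\cite[Section 3]{Wed16}
Let $b=aq^{-2k}$. Then
\[\mathsf TV_j\sim\sum_{h=j}^k u\,(qt^{-1})^h\,q^{jh}\qb hjV_h,\qquad u=\begin{cases}(q^{-1}t)^k&\text{if $V_j$ has type UP},\\ b^j&\text{if $V_j$ has type OP},\\ b^h&\text{if $V_j$ has type RI}.\end{cases}\]
The rules for $\mathsf R$ are obtained by reflecting in the diagonal and inverting $a$, $q$ and $t$.
\end{prop}

Since normalizations vary, we indicate how to recover the exponents. On a ladder with uprights labelled $(l,m)$, let $E^{(r)}$ and $F^{(r)}$ be the rungs of label $r$ pointing right and left. For $0\leq r\leq m-l$, the composite of $F^{(r)}$ with a positive crossing is homotopy equivalent to a \emph{shifted Rickard complex} with terms
\[q^{r(m-r)}(q^{-r-1}t)^{l-s}\,F^{(m-l-r+s)}E^{(s)},\qquad 0\leq s\leq l,\]
see \cite[Proposition 2.31]{HRW} and \cite[Proposition 3.6]{Wan22}. Replace downward strands by upward strands labelled $N-k$. Then $V_j=F^{(r)}E^{(j)}$, where in the types UP, OP and RI the data $(l,m,r)$ for the upper rung are
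\[(k-j,\,k+j,\,j),\qquad(k-j,\,N-k+j,\,j),\qquad(k-j,\,N-k+j,\,N-2k+j).\]
Now use $E^{(s)}E^{(j)}\cong\qb hjE^{(h)}$ with $h=s+j$. In the last two cases, restoring the downward strand shifts the crossing by $(qt^{-1})^k$. This gives the stated rules. The exponents matter only for formula \eqref{eq-formula}; the dimension count uses just the multiplicities $\binom hj$.

A \emph{positive rational tangle} $\tau$ is obtained by applying a word in $\mathsf T$ and $\mathsf R$ to two vertical arcs. We associate to it a pair $(x,y)$ of integers, starting from $(1,0)$, by the rules
\[\mathsf T\colon(x,y)\mapsto(x,x+y),\qquad \mathsf R\colon(x,y)\mapsto(x+y,y).\]
Thus $y/x$ is the Conway fraction of $\tau$.

\begin{cor}\label{cor-mult}
For every orientation of $\tau$ we have $\tau\sim\sum_jm_jV_j$, where the $m_j$ are computed by applying the rules of Proposition~\ref{prop-twist} linearly to $V_0$. At $q=t=1$ we have $m_j=x^{k-j}y^j$.
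\end{cor}
\begin{proof}
A bounded complex of webs is an iterated cone of its chain objects, and attaching a crossing preserves cones. So the rules can be applied termwise. The last claim follows by induction from $\sum_j\binom hjx^{k-j}y^j=x^{k-h}(x+y)^h$ and the reflected identity.
\end{proof}

\subsection{Closing the basic webs}\label{sec-closure}
For $\epsilon=\pm1$, let $\Gamma_j^\epsilon$ be the braid closure of $\sigma^\epsilon W_j$. It is the square \eqref{eq-web} with opposite corners joined by two edges $\X$ and $\Y$, which cross once with sign $\epsilon$. We put the first base point on $\X$, next to the bottom left corner, and the second on $\Y$. Let $\Theta_j$ be the planar web in which $\Y$ runs inside the square instead:
\[
\Gamma_j^{\epsilon}=\;\begin{tikzpicture}[scale=.75,baseline=.7cm]\sq
\draw[dir](1.4,1.4) to[out=80,in=0](.4,2.9) to[out=180,in=90](-1,1) to[out=270,in=210](0,0);
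\draw[white,line width=5pt](.7,2.2) to[out=10,in=130](2.1,1.8);
\draw[dir](0,1.4) to[out=80,in=190](.7,2.2) to[out=10,in=130](2.1,1.8) to[out=310,in=330](1.4,0);
\node at(-1.3,1){\tiny$\X$};\node at(2.7,1){\tiny$\Y$};
\end{tikzpicture}
\qquad\qquad
\Theta_j=\;\begin{tikzpicture}[scale=.75,baseline=.7cm]\sq
\draw[dir](1.4,1.4) to[out=80,in=0](.4,2.5) to[out=180,in=90](-1,1) to[out=270,in=210](0,0);
\draw[dir](0,1.4)--(1.4,0);
\node at(-1.3,1){\tiny$\X$};\node at(.95,.9){\tiny$\Y$};
\end{tikzpicture}
\]

\begin{lem}\label{lem-planar}
$\widetilde C(\Gamma_j^\epsilon)\simeq\big(\phi_k\,(aqt^{-1})^j\big)^\epsilon\,\widetilde C(\Theta_j)$.
\end{lem}
\begin{proof}
Slide $\Y$ past the top right vertex. It now crosses $\M$ with sign $\epsilon$, next to the bottom right vertex, and it crosses $\B'$ with sign $-\epsilon$, next to the top left vertex. Removing both crossings by (M4) leaves $\Theta_j$, with the shift
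\[(q^{jk}\phi_k)^\epsilon\,(q^{j(k-j)}\phi_j)^{-\epsilon}=\big(\phi_k\,(aqt^{-1})^j\big)^\epsilon .\]
None of these moves meets the first base point. By Lemma~\ref{lem-total}, we may move the second base point out of the way before each of them.
\end{proof}

The next lemma is the key computation. Although $\overline C(\Theta_j)$ has dimension $\binom kj\binom{N-k}j$, the dimension of the totally reduced homology does not depend on $N$.

\begin{lem}\label{lem-theta}
The homology of $\widetilde C(\Theta_j)$ has dimension $2^k\binom kj$. More precisely,
\[\widetilde\cP(\Theta_j)=a^{-j}q^{j(k+j)}\qb kj\,\frac{\langle k\rangle}{\langle j\rangle}\,\prod_{i=0}^{j-1}\big(1+a^2q^{-2k-2i}t^{-1}\big).\]
\end{lem}
\begin{proof}
By associativity, $\Theta_j$ is isomorphic to a circle labelled $k+j$ that splits into three parallel edges $\B',\A,\B$ and merges again. By digon removal, its state space is the cohomology ring of a partial flag variety,
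\[\Sym(\A|\B|\B')/\langle h_r(\A\sqcup\B\sqcup\B')\mid r>N-k-j\rangle ,\]
shifted to be symmetric about degree zero. The base points act through $\X=\A\sqcup\B$ and $\Y=\A\sqcup\B'$. Setting $\X=0$ gives
\[\overline C(\Theta_j)\cong q^{-j(k-j)-j(N-k-j)}\,G\otimes G',\]
where $G$ and $G'$ are the cohomology rings of $\mathrm{Gr}(j,k)$ and $\mathrm{Gr}(j,N-k)$:
\[G=\frac{\Sym(\B)}{\langle h_r(\B)\mid r>k-j\rangle},\qquad G'=\frac{\Sym(\B')}{\langle h_r(\B')\mid r>N-k-j\rangle}.\]

Since $e_r(\A\sqcup\B)=0$ in $G$ for $r\geq 1$, we have
\[e_r(\Y)=e_r(\A\sqcup\B')-e_r(\A\sqcup\B)=\sum_{s=1}^re_{r-s}(\A)\big(e_s(\B')-e_s(\B)\big).\]
This is a unitriangular change of sequence, so we may use the Koszul complex of the elements $e_r(\B')-e_r(\B)$, $1\leq r\leq k$. Those with $r>j$ are zero and contribute the factor $\langle k\rangle/\langle j\rangle$. The first $j$ of them give the Koszul resolution of the diagonal, so they compute $\mathrm{Tor}^{\Sym(\B)}(G,G')$, where we identify $\B'$ with $\B$.

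To compute this, resolve $G'$ by the Koszul complex of the regular sequence $h_{N-k-i}(\B)$, $0\leq i\leq j-1$. As $N\geq2k$, all these indices exceed $k-j$, so the sequence acts on $G$ by zero. Thus $\mathrm{Tor}$ is the tensor product of $G$ with an exterior algebra on generators of degrees $q^{2(N-k-i)}t^{-1}$. Finally, $G$ has graded dimension $q^{j(k-j)}\qb kj$.
\end{proof}

\subsection{The homology of two-bridge knots}\label{sec-proof}
Every two-bridge knot $K$ is the braid-like closure of $\mathsf T\tau$ for a positive rational tangle $\tau$, and then $\det(K)=x+y$. Equivalently, $K$ is obtained by joining opposite ends of $\tau$ by two arcs that cross once. Orient $K$ so that the bottom left end of $\tau$ is incoming. Opposite ends have opposite orientations, so $\tau$ has type UP or RI.

In the first case the outer crossing is positive, and we set $\epsilon=1$. In the second case it is negative; we set $\epsilon=-1$ and rotate $\tau$ by a quarter turn so that it points upwards. In both cases $K$ is the closure of $\sigma^\epsilon\tau$, and Corollary~\ref{cor-mult} gives
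\begin{equation}\label{eq-count}
\tau\sim\sum_{j=0}^k n_jW_j,\qquad\text{with}\quad\sum_{j=0}^k\binom kj\,n_j\big|_{q=t=1}=\det(K)^k .
\end{equation}
Here $n_j=m_j$ if $\epsilon=1$ and $n_j=m_{k-j}$ if $\epsilon=-1$. The twist rules express $n_j$ as a Laurent polynomial in $a,q,t$ that is independent of $N$. Let $w(\tau)$ denote the writhe of $\tau$.

\begin{thm}\label{thm-twobridge}
For every two-bridge knot $K$ and every $k\geq1$, we have
\begin{equation}\label{eq-formula}
\cP_k(K;a,q,t)=\phi_k^{-w(\tau)}\sum_{j=0}^k n_j\,(aqt^{-1})^{\epsilon j}\,a^{-j}q^{j(k+j)}\qb kj\prod_{i=0}^{j-1}\frac{1+a^2q^{-2k-2i}t^{-1}}{1+q^{2i+2}t^{-1}} .
\end{equation}
For all $N\geq2k$, the Poincar\'e polynomial of $\HN N(K^k)$ is $\cP_k(K;q^N,q,t)$. All these homologies have dimension $\det(K)^k$, and \eqref{eq-growth} holds.
\end{thm}
\begin{proof}
Let $\Gamma$ be the closure of $\sigma^\epsilon\tau$, with base points on the two outer arcs as in $\Gamma_j^\epsilon$. The homotopy equivalence in \eqref{eq-count} takes place away from the base points. Hence $\widetilde C(\Gamma)$ is homotopy equivalent to a filtered complex whose associated graded is $\bigoplus_jn_j\widetilde C(\Gamma_j^\epsilon)$. It follows that
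\begin{equation}\label{eq-ineq}
\widetilde\cP(\Gamma)\leq\sum_jn_j\,\widetilde\cP(\Gamma_j^\epsilon)\qquad\text{coefficientwise.}
\end{equation}
We evaluate this at $q=t=1$. By Lemma~\ref{lem-total}, the left-hand side becomes $2^k\dim\HN N(K^k)$. By Lemmas~\ref{lem-planar} and~\ref{lem-theta} and by \eqref{eq-count}, the right-hand side becomes $2^k\det(K)^k$. So $\dim\HN N(K^k)\leq\det(K)^k$.

For the opposite inequality we use \cite[Theorem 2.31]{Wed19}. It states that for $N=\sum N_i$ and $k=\sum k_i$, with $0\leq k_i\leq N_i$, there is a spectral sequence from $\HN N(K^k)$ to $\bigotimes_i\HN{N_i}(K^{k_i})$. We take $k$ factors with $(N_i,k_i)=(2,1)$ and, if $N>2k$, one factor with $(N_i,k_i)=(N-2k,0)$. Reduced $\gl_2$ homology categorifies the Jones polynomial, so it has dimension at least $\det(K)$. Therefore $\dim\HN N(K^k)\geq\det(K)^k$.

Thus the dimension is $\det(K)^k$, and \eqref{eq-ineq} is an equality. Dividing it by $\phi_k^{w(\tau)+\epsilon}\langle k\rangle$ shows that the right-hand side of \eqref{eq-formula}, at $a=q^N$, is the Poincar\'e polynomial of $\HN N(K^k)$. By Theorem~\ref{thm-stable}, the two sides of \eqref{eq-formula} agree at $a=q^N$ for all large $N$, and so they are equal. In particular $D_k(K)=\det(K)^k=D_1(K)^k$, and \eqref{eq-growth} follows from Corollary~\ref{cor-crit}.
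\end{proof}

\begin{exa}\label{exa-knots}
For the trefoil, $\tau=\mathsf T^2V_0$ has type UP, and the $q$-binomial theorem gives $n_j=(q^{-1}t)^{2k-j}\langle j\rangle$. Hence
\[\cP_k(3_1)=a^{2k}q^{-2k^2}\sum_{j=0}^kt^{-2j}q^{j(k+j+2)}\qb kj\prod_{i=0}^{j-1}\big(1+a^2q^{-2k-2i}t^{-1}\big).\]
For the figure-eight knot, $\tau=\mathsf T\mathsf R\mathsf TV_0$ has type RI and $w(\tau)=1$. For $k=1$, formula \eqref{eq-formula} returns the familiar polynomial $a^{-2}t^2+q^{-2}t+1+q^2t^{-1}+a^2t^{-2}$.
\end{exa}

A knot is \emph{thin} if $2\deg_a+\deg_q+2\deg_t$ takes a single value $\delta$ on $\Hr(K^1)$. Two-bridge knots are thin \cite{Ras}. This lets us restore a third variable in \eqref{eq-growth}, and completes the proof of \cite[Conjecture 2]{Wed16} for knots.

\begin{cor}\label{cor-Q}
For a two-bridge knot $K$, define a grading on $\Hr(K^k)$ by $\deg_Q:=k\delta-2\deg_a-2\deg_t$. Then the Poincar\'e polynomial of $\Hr(K^k)$ in the variables $a,Q,t$ is $\cP_1(K;a,Q,t)^k$.
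\end{cor}
\begin{proof}
Substitute $a\mapsto aQ^{-2}$ and $t\mapsto tQ^{-2}$ in \eqref{eq-growth} and multiply by $Q^{k\delta}$.
\end{proof}

\section{Thin knots}\label{sec-thin}
By Corollary~\ref{cor-crit}, a single class in an unexpected $a$-degree is enough to make the inequality $D_k\geq D_1^k$ strict. In this section we find such classes for the knots $K_p$, $p\geq0$, introduced by Kanenobu \cite{Kan}. The knot $K_0$ is $4_1\#4_1$. The knot $K_p$ is obtained from a fixed diagram of $K_0$ by inserting $p$ full twists into one pair of antiparallel strands and $-p$ full twists into another. We use two known facts.
\begin{enumerate}
\item[(K1)] All $K_p$ have isomorphic reduced uncolored HOMFLY-PT homology (Lobb \cite{Lob}).
\item[(K2)] The $K_p$ are distinguished by the HOMFLY-PT polynomials of their $2$-cable knots (Takioka \cite{Tak}).
\end{enumerate}

\begin{thm}\label{thm-thin}
Every $K_p$ is thin, with $D_1(K_p)=25$. For all sufficiently large $p$ we have $D_k(K_p)>25^k$ for every $k\geq2$, and $\gamma(K_p)>25$.
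\end{thm}
\begin{proof}
Reduced uncolored homology is multiplicative under connected sum \cite{Ras}, so (K1) gives $\cP_1(K_p)=\cP_1(4_1)^2$. By Example~\ref{exa-knots}, the homology of $K_p$ is thin, has dimension $25$, and is supported in $a$-degrees between $-4$ and $4$.

Let $P(K_p):=\cP_2(K_p;a,q,-1)$ be the reduced $\bigwedge^2$-colored HOMFLY-PT polynomial. We specialize Proposition~\ref{prop-twist} to $k=2$ and $t=-1$. The full twist $\mathsf T^2$ acts on the basic webs of type OP by a triangular matrix with the distinct diagonal entries
\[\theta_0=1,\qquad\theta_1=a^2q^{-4},\qquad\theta_2=a^4q^{-4}.\]
So it is diagonalizable over $\mathbb Q(a,q)$. The writhe of our diagram of $K_p$ does not depend on $p$. Hence
\[P(K_p)=\sum_\rho c_\rho\,\rho^p ,\]
where $\rho$ runs over the distinct monomials among the ratios $\theta_i/\theta_j$, and the coefficients $c_\rho\in\mathbb Q(a,q)$ are independent of $p$. Every $\rho\neq1$ has non-zero $a$-degree.

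The HOMFLY-PT polynomial of a $2$-cable of a knot is a universal linear combination of the polynomials of the knot colored by $\bigwedge^2$ and $\Sym^2$. These two determine each other by transposition symmetry, see e.g.\ \cite{TVW}. By (K2), the polynomials $P(K_p)$ are therefore not all equal, and so $c_\rho\neq0$ for some $\rho\neq1$.

Choose a non-zero polynomial $g$ such that all $gc_\rho$ are polynomials. For large $p$, the Laurent polynomials $gc_\rho\rho^p$ have no monomials in common. So $gP(K_p)$, and hence also $P(K_p)$, contains a monomial whose $a$-degree has absolute value at least $2p-\mathrm{const}$. For large $p$, it follows that $\Hr(K_p^2)$ is non-zero in an $a$-degree outside $[-8,8]$. Then \eqref{eq-growth} fails for $k=2$, and Theorem~\ref{thm-diff} and Corollary~\ref{cor-crit} give $D_2(K_p)>25^2$. Finally, Theorems~\ref{thm-diff} and~\ref{thm-upper} give $D_k\geq D_2D_1^{k-2}>25^k$ and $\gamma\geq\sqrt{D_2}>25$.
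\end{proof}

\begin{rem}\label{rem-conners}
Property (4) of Corollary~\ref{cor-crit} always holds for $k=1$ \cite{Ras}. It was suspected to hold for all colors in \cite[Remark 3.43]{Wed19}, and it is asserted for all colored links in Theorem~1.1 of the preprint \cite{Con}. By Theorem~\ref{thm-twobridge} it holds for two-bridge knots. By Theorem~\ref{thm-thin} it fails for $K_p$ with $p$ large and $k\geq2$, so that statement needs an additional hypothesis. The chain groups of $M_k$ are always free over $S$, but its homology need not be. None of our proofs relies on \cite{Con}.
\end{rem}

\end{document}
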